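# Infinitesimal K-theory of complete rings

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Write
$$K^{\inf}(A):=\operatorname{hofiber}\big(K(A)\to TC(A)\big)$$
for the fiber of the cyclotomic trace. If $A$ is a $\mathbb Q$-algebra, then $TC(A)=HN(A)$ and the trace is the Jones–Goodwillie character, so that $K^{\inf}(A)\otimes\mathbb Q$ is the fiber $F$ studied by Cortiñas in [C]. By the theorems of Goodwillie and of Dundas–Goodwillie–McCarthy ([G2], [DGM]), the map
$$K^{\inf}(A)\longrightarrow K^{\inf}(A/I)\tag{0}$$
is an equivalence when $I$ is nilpotent. This paper is about the case where $I$ is only complete (2.0), for instance where $A$ is $I$-adically complete.

In this generality (0) is not an equivalence; it fails for $\mathbb Q[[t]]$ (3.3). Dundas has proposed ([Du, 9.6]) that, for connective $K$-theory and with finite coefficients, it should be one for every complete extension of associative rings. We call this the *rigidity conjecture*. Clausen, Mathew and Morrow proved it for commutative rings [CMM], extending the rigidity theorems of Gabber, Gillet–Thomason and Suslin. Naumann and Ravi treated twisted group rings of finite groups [NR]. These proofs rest on commutative algebraic geometry. We prove rigidity for two classes of rings to which that geometry does not apply.

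**Theorem A** (3.0, 4.0). *Let $I$ be a complete ideal in a unital ring $A$.*

i) *If for some $k\ge1$ there is a surjection of modules $(A/I)^k\to(A/I)^{k+1}$, then* (0) *is an equivalence.*

ii) *Let $p$ be a prime. If every countable subset of $A$ commutes with the image of a unital homomorphism $M_q(\mathbb Z)\to A$, for some $q>1$ prime to $p$, then* (0) *is an equivalence modulo $p$.*

No noetherian, flatness or finite generation hypothesis is made, and part i) is integral. Both parts hold for nonconnective $K$-theory, where rigidity fails for commutative complete local rings because of $K_{-2}$ (cf. [We]).

It follows that every extension becomes rigid after stabilization. For any ideal $I$ in any unital ring $A$ we obtain (3.2, 4.1)
$$K^{\inf}\big(\lim_n M_\infty(A/I^n)\big)\simeq K^{\inf}(A/I),\tag{1}$$
$$K^{\inf}\big(\lim_n\, (A/I^n\otimes U)\big)/p\simeq K^{\inf}(A/I)/p.\tag{2}$$
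Here $U$ is a tensor product of uncountably many copies of $M_q(\mathbb Z)$, with $q>1$ prime to $p$.

The same method addresses a problem left open in [C], that of realizing $F$ as the $K$-theory of a category. Let $\Sigma$ denote the suspension of rings.

**Theorem B** (5.0, 5.1). *For every tower $\{A_n\}$ of unital rings with surjective transition maps,*
$$\operatorname*{holim}_n K(A_n)\simeq\Omega K\big(\lim_n\Sigma A_n\big).\tag{3}$$
*If $A=T/J$ is a presentation of a unital $\mathbb Q$-algebra as a quotient of a free one, then*
$$K^{\inf}_r(A)\cong K_{r+1}\big(\lim_n\Sigma(T/J^n)\big)\qquad(r\ge2).\tag{4}$$

Thus, in the range where [C, 6.2] identifies $F$ with a derived functor, $F$ is the rational $K$-theory of an explicit ordinary ring, shifted by one.

We do not prove the rigidity conjecture in general. We do reduce it to a single ring.

**Theorem C** (6.1). *The rigidity conjecture holds at $p$ for all complete ideals if and only if it holds at $p$ for the augmentation ideal of the ring $\mathbb Z\langle\!\langle x,y\rangle\!\rangle$ of noncommutative power series.*

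Theorems A and B are proved by an Eilenberg swindle. By nilinvariance, a class in $K^{\inf}(I)$ comes from every term of the filtration of $I$. We form the infinite sum of these representatives, using Carlsson's theorem on the $K$-theory of products [Ca]. In case i) the ring has room for infinitely many orthogonal summands. In case ii) it need not, and we make room by shrinking the successive summands by factors congruent to $1$ modulo $p^2$.

The closest earlier work is Efimov's continuity theorem [E]. It describes $\operatorname{holim}K(A_n)$ through a limit of Calkin categories for towers satisfying a Mittag-Leffler condition, such as the adic towers of commutative noetherian rings. Formula (3) is modelled on it; our contribution there is a short proof valid for every tower of surjections. Córdova Fedeli [CF] deduced the corresponding continuity of $THH$ and $TC$ from that of $K$, and we follow this idea in 1.1. Formula (1) and Theorem A i) are adic analogues of two results on $C^*$-algebras: Karoubi's conjecture for stable algebras [SW], and the theorem of Cortiñas and Phillips on properly infinite ones [CP].

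Section 1 shows that $K^{\inf}$ commutes with products, and section 2 sets up the infinite sums. The two parts of Theorem A are proved in sections 3 and 4, Theorem B in section 5, and Theorem C in section 6.

## 1. Products

**Conventions and known results 1.0.** Rings are associative, and not necessarily unital. We write $\tilde I=\mathbb Z\oplus I$ for the unitalization, $M_\infty I$ for the finite matrices, and $X/p$ for the cofiber of $p$ on a spectrum $X$. By $K$ we mean nonconnective $K$-theory and by $TC$ integral topological cyclic homology. Both are defined on small additive categories. For any ring $I$ we put
$$K^{\inf}(I)=\operatorname{hofiber}\big(K^{\inf}(\tilde I)\to K^{\inf}(\mathbb Z)\big).$$
We use the following facts.

**(N)** *Nilinvariance.* $K^{\inf}(I)=0$ if $I$ is nilpotent ([G2], [DGM]).

**(E)** *Excision.* $K^{\inf}$ takes extensions of rings to fibration sequences ([C2] rationally, [LT] in general).

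**(L)** *Local units.* A ring $R$ has local units if each finite subset lies in $eRe$ for some idempotent $e\in R$. Let $\mathcal P(R)$ be the additive category of idempotent matrices over $R$. If such an $R$ is an ideal in a unital ring $B$, then for $E=K,\ TC,\ K^{\inf}$ there is a fibration sequence
$$E(\mathcal P(R))\to E(B)\to E(B/R).$$
Indeed $R=\bigcup eB$ is flat and idempotent. Hence $D(B)\to D(B/R)$ is a localization whose kernel is generated by the compact objects $eB$, and each $E$ is a localizing invariant. In particular $K^{\inf}(R)\simeq K^{\inf}(\mathcal P(R))$.

**(F)** *Colimits.* $TC/p$ commutes with filtered colimits and geometric realizations of connective ring spectra ([CMM, §2]). Hence $K^{\inf}/p$ commutes with filtered colimits of rings.

**Proposition 1.1.** *Each of $K$, $THH$, $TC$ and $K^{\inf}$ commutes with countable products of small additive categories. So does $HP$ on $\mathbb Q$-linear ones.*

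*Proof.* For $K$ this is the theorem of [Ca] and [KW].

Let $\mathcal C$ be an additive category and $X$ a finite pointed set. Let $\mathcal C[X]$ be obtained by tensoring the morphism groups of $\mathcal C$ with the trivial square zero extension $\mathbb Z\oplus\tilde{\mathbb Z}X$. Put
$$\Phi_{\mathcal C}(X)=\operatorname{hofiber}\big(K(\mathcal C[X])\to K(\mathcal C)\big).$$
This is a reduced functor of $X$ with values in connective spectra. Extend it degreewise to simplicial finite sets. The theorem of Dundas and McCarthy ([DM], [DGM, Ch. 5]) says that the trace induces an equivalence
$$\operatorname*{hocolim}_k\Omega^{k+1}\Phi_{\mathcal C}(S^k)\simeq THH(\mathcal C).$$
It is stated there for rings, and extends to additive categories by Morita invariance and filtered colimits. As for any reduced functor from finite pointed sets to connective spectra, the connectivity of the map from the $k$-th term to the colimit tends to infinity at a rate independent of the functor.

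The construction $\mathcal C\mapsto\mathcal C[X]$ commutes with products because $\tilde{\mathbb Z}X$ is free of finite rank. So does $\mathcal C\mapsto\Phi_{\mathcal C}(X)$, by the case of $K$. Realization of simplicial connective spectra also commutes with products, since each homotopy group depends only on a finite skeleton. Hence $\Phi_{\mathcal C}(S^k)$ commutes with products for every $k$, and by the uniform connectivity estimate so does $THH$.

By [NS], $TC$ is the fiber of a natural map
$$THH^{hS^1}\to\prod_p\big(THH^{tC_p}\big)^{hS^1},$$
and $HP=THH^{tS^1}$ in the $\mathbb Q$-linear case. Homotopy fixed points commute with all products. Homotopy orbits for $C_p$ and $S^1$ commute with products of connective spectra, because $BC_p$ and $BS^1$ have finite skeleta. This gives the assertions for $TC$ and $HP$, and hence for $K^{\inf}$. ∎

**Corollary 1.2.** *Let $E$ be $K^{\inf}$ or $K^{\inf}/p$.*

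i) *For $k\le\infty$, the diagonal corner inclusions $I\to M_kI$ all induce the same isomorphism on $\pi_*E$.*

ii) *For any rings $I_n$, the projections give an equivalence $E\big(\prod_nM_\infty I_n\big)\simeq\prod_nE(I_n)$.*

iii) *If $f,g:I\to J$ are homomorphisms with $f(I)g(I)=g(I)f(I)=0$, then $(f+g)_*=f_*+g_*$ on $\pi_*E$.*

*Proof.* By (E) and (L), $E(M_kI)$ is the fiber of $E(\mathcal P(M_k\tilde I))\to E(\mathcal P(M_k\mathbb Z))$. The corner inclusions give compatibly isomorphic equivalences of these categories with $\mathcal P(\tilde I)$ and $\mathcal P(\mathbb Z)$. This proves i).

For unital rings $A_n$, the ring $\prod M_\infty A_n$ has local units and
$$\mathcal P\big(\textstyle\prod M_\infty A_n\big)\simeq\prod\mathcal P(A_n).$$
So ii) holds for them by 1.1. For the general case apply (E) to
$$0\to\prod M_\infty I_n\to\prod M_\infty\tilde I_n\to\prod M_\infty\mathbb Z\to0.$$

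For iii), factor $f+g$ through the diagonal $I\to I\times I$ and use $E(I\times I)\simeq E(I)\times E(I)$. ∎

## 2. Infinite sums

Throughout this section $E$ is $K^{\inf}$ or $K^{\inf}/p$.

**Complete ideals 2.0.** An ideal $I$ of a unital ring $A$ is *complete* if there are ideals $I=I_1\supset I_2\supset\cdots$ of $A$ such that each $I/I_n$ is nilpotent and $I=\lim I/I_n$. If $A$ is $I$-adically complete we may take $I_n=I^n$. A complete ideal lies in the Jacobson radical, by the geometric series.

By (E), the map (0) is an equivalence if and only if $K^{\inf}(I)=0$, and likewise modulo $p$. By (N) and (E),
$$E(I_n)\xrightarrow{\ \sim\ }E(I)\qquad(n\ge1).\tag{5}$$

**Frames 2.1.** Let $I$ be a complete ideal of $A$. Let $J_n\subset I_n$ be subrings, let $0\le k_n\le\infty$, and let $e_n\in A$ be idempotents such that $e_n$ commutes with $J_n$. A *frame* of sizes $(k_n)$ over $(e_n)$ is a family of elements $s_{n,i}\in Ae_n$ and $t_{n,i}\in e_nA$, where $i$ ranges over $k_n$ indices, such that
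$$t_{m,i}\,s_{n,j}=\delta_{mn}\delta_{ij}\,e_n.$$
A frame defines a map
$$\sigma:\prod_nM_{k_n}J_n\to I,\qquad \sigma(a)=\sum_n\sum_{i,j}s_{n,i}\,a^n_{ij}\,t_{n,j}.\tag{6}$$
The inner sum is finite and lies in $I_n$, so the outer sum converges. The frame relations and the commutation of $e_n$ with $J_n$ show that $\sigma$ is a ring homomorphism.

**Lemma 2.2.** *The map induced by $\sigma$ on $\pi_*E$ is the same for all frames of sizes $(k_n)$ over $(e_n)$. It is also unchanged if each $e_n$ is replaced by an idempotent equivalent to it in the centralizer of $J_n$.*

*Proof.* Let $(s^1,t^1)$ and $(s^2,t^2)$ be two frames, and let $P$ be the source of (6). Define $M_2P\to M_2I$ by applying to the $(\alpha,\beta)$ entry the map
$$a\mapsto\sum_{n,i,j} s^\alpha_{n,i}\,a^n_{ij}\,t^\beta_{n,j}.$$
This is a ring homomorphism, because matrix multiplication only produces products $t^\beta s^\beta$ with equal superscripts. Its restrictions to the two corners are the homomorphisms defined by the two frames. Now apply 1.2 i).

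Next suppose that $e_n=w_nw_n'$ and $f_n=w_n'w_n$, where $w_n\in e_nAf_n$ and $w'_n\in f_nAe_n$ commute with $J_n$. Then $(s_{n,i}w_n,\ w'_nt_{n,i})$ is a frame over $(f_n)$ which defines the same homomorphism as $(s,t)$. ∎

Given rings $J_1\supset J_2\supset\cdots$, put
$$P=\prod_{n\ge1}M_\infty J_n,\qquad P'=\prod_{n\ge2}M_\infty J_n.$$
Let $c:J_1\to P$ be the corner inclusion into the first factor, and define $\mathrm{in},\mathrm{sh}:P'\to P$ by
$$\mathrm{in}(a^2,a^3,\dots)=(0,a^2,a^3,\dots),\qquad \mathrm{sh}(a^2,a^3,\dots)=(a^2,a^3,\dots).$$

**Lemma 2.3.** *Let $y_n\in\pi_rE(J_n)$ be classes such that $y_{n+1}$ maps to $y_n$ for all $n$. Then there is a class $y'\in\pi_rE(P')$ with*
$$\mathrm{sh}_*y'=\mathrm{in}_*y'+c_*y_1.\tag{7}$$

*Proof.* Identify the groups by 1.2 ii), and take $y'=(y_2,y_3,\dots)$. The three terms of (7) are then $(y_1,y_2,y_3,\dots)$, $(0,y_2,y_3,\dots)$ and $(y_1,0,0,\dots)$. ∎

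## 3. Goodwillie's theorem for infinite rings

Call a unital ring $A$ *infinite* if it fails the rank condition, that is, if there is a surjection $A^k\to A^{k+1}$ for some $k\ge1$. Examples are the Leavitt algebras, the purely infinite simple rings, and every ring receiving a unital homomorphism from one of these. If $I$ is complete, then by Nakayama's lemma $A$ is infinite if and only if $A/I$ is.

**Theorem 3.0.** *If $I$ is a complete ideal in an infinite ring $A$, then $K^{\inf}(I)=0$.*

*Proof.* Iterating the given surjection yields a surjection $A^k\to A^{2k}$, which splits. By 1.2 i) we may replace $(A,I)$ by $(M_kA,M_kI)$. Then $A$ contains elements $s_0,s_1,t_0,t_1$ with $t_is_j=\delta_{ij}$. The elements $s_1^ms_0$ and $t_0t_1^m$ $(m\ge0)$ satisfy the same relations. After reindexing they form a frame with $J_n=I_n$, $e_n=1$ and $k_n=\infty$. Let $\sigma:P\to I$ be the associated homomorphism.

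Take $x\in\pi_rK^{\inf}(I)$. By (5) it has compatible preimages $y_n\in\pi_rK^{\inf}(I_n)$. The homomorphisms $\sigma\circ\mathrm{sh}$ and $\sigma\circ\mathrm{in}$ are both defined by frames over the idempotents $1$, so by 2.2 they induce the same map. Applying $\sigma_*$ to (7) gives $(\sigma c)_*x=0$.

On the other hand, $\sigma c$ and the identity of $I$ are both defined by frames of sizes $(1,0,0,\dots)$ over the idempotents $1$. Hence $(\sigma c)_*x=x$, and $x=0$. ∎

**Corollary 3.1.** *Let $I$ be a complete ideal in an infinite ring $A$.*

i) *The trace $K(A,I)\to TC(A,I)$ is an equivalence.*

ii) *If $p$ is invertible in $A$, then $K(A)/p\simeq K(A/I)/p$.*

iii) *If $A$ is a $\mathbb Q$-algebra, then $HP(A)\simeq HP(A/I)$, and*
$$K_r(A,I)\cong HC_{r-1}(A,I)\qquad(r\in\mathbb Z).$$

*Proof.* Part i) restates the theorem. Part ii) follows because $TC/p$ vanishes on $\mathbb Z[1/p]$-algebras.

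On $\mathbb Q$-algebras, $HP$ is nilinvariant [G1], excisive [CQ] and localizing, and it commutes with products by 1.1. These are the only properties of $K^{\inf}$ used in proving 3.0. Hence $HP(A,I)=0$. Therefore $HN_r(A,I)\cong HC_{r-1}(A,I)$, and iii) follows from i). ∎

In iii), cyclic homology is taken over $\mathbb Q$ and is that of the abstract algebras. No completed tensor products are involved.

Write $\Gamma A$ for the ring of $\mathbb N\times\mathbb N$ matrices over $A$ with finitely many nonzero entries in each row and in each column. It contains $M_\infty A$ as an ideal, and $\Sigma A=\Gamma A/M_\infty A$.

**Corollary 3.2.** *The equivalence* (1) *holds for every ideal $I$ in every unital ring $A$.*

*Proof.* The ring $\lim\Gamma(A/I^n)$ receives a unital map from $\Gamma\mathbb Z$, so it is infinite. It contains $\lim M_\infty(I/I^n)$ as a complete ideal, filtered by the kernels of the projections. By 3.0 this ideal has zero $K^{\inf}$. It is also the kernel of the surjection $\lim M_\infty(A/I^n)\to M_\infty(A/I)$. Conclude by (E) and 1.2 i). ∎

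**Remark 3.3.** Some hypothesis on $A$ is needed in 3.0. Let $f,g\in1+t\mathbb Q[[t]]$ be algebraically independent over $\mathbb Q$. The form $d\log f\wedge d\log g$ is nonzero in the de Rham cohomology of $\mathbb Q(f,g)$, and hence in that of every extension field. So the Chern character of $\{f,g\}$ gives a nonzero element of
$$HP_0(\mathbb Q[[t]],(t))=HN_0(\mathbb Q[[t]],(t)).$$
But the relative $K_0$ is zero, so (0) is not an equivalence.

## 4. Rigidity for divisible rings

Let $p$ be a prime. Call a unital ring $A$ *divisible away from $p$* if it satisfies the hypothesis of Theorem A ii). Such a ring may be stably finite. A nonzero stably finite ring has no frames of the kind used in section 3.

**Theorem 4.0.** *If $I$ is a complete ideal in a ring $A$ which is divisible away from $p$, then $K^{\inf}(I)/p=0$.*

*Proof.* Put $E=K^{\inf}/p$; its homotopy groups are killed by $p^2$. Let $x\in\pi_rE(I)$.

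*Step 1: reduction to countable rings and finite matrices.* By (5), $x$ has compatible preimages in all the groups $\pi_rE(I_n)$. By (F), each preimage and each compatibility is realized in a countable subring. There are countably many of these conditions. Hence there is a countable subring $J\subset I$ such that, for $J_n=J\cap I_n$, there are compatible classes $y_n\in\pi_rE(J_n)$ with $y_1\mapsto x$.

Apply Lemma 2.3. The rings $P$ and $P'$ are filtered unions of products of finite matrix rings. By (F) again, there are positive integers $k_n$ $(n\ge2)$ and $l_n$ $(n\ge1)$, with $k_n\le\min(l_{n-1},l_n)$, such that $y'$ exists and (7) holds for the smaller rings
$$P'_k=\prod_{n\ge2}M_{k_n}J_n,\qquad P_l=\prod_{n\ge1}M_{l_n}J_n .$$

*Step 2: construction of a frame.* Choose inductively unital homomorphisms $M_{q_j}(\mathbb Z)\to A$, with $q_j>1$ prime to $p$, each commuting with $J$ and with all the previous ones. Infinitely many of the products $q_1\cdots q_j$ lie in a single residue class modulo $p^2$, and this class is invertible. So we can choose a subsequence $N_1<N_2<\cdots$ of these products with
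$$N_n\ge2^nl_n,\qquad N_n/N_{n-1}=1+p^2b_n\quad(b_n\in\mathbb N).\tag{8}$$
We obtain unital homomorphisms
$$M_{N_1}(\mathbb Z)\to M_{N_2}(\mathbb Z)\to\cdots\to A$$
whose images commute with $J$.

In $M_{N_n}(\mathbb Z)$ choose $l_n$ minimal diagonal idempotents orthogonal to all those chosen at earlier stages. This is possible because the earlier ones have total normalized trace
$$\sum_{m<n}l_m/N_m\le1-2^{1-n},$$
while the new ones require only $l_n/N_n\le 2^{-n}$. Let $e_n$ be the first of the idempotents chosen at stage $n$. Let $s_{n,i}$ and $t_{n,i}$ be the matrix units joining $e_n$ to the $i$-th one. Their images in $A$ form a frame of sizes $(l_n)$ over $(e_n)$. Let $\sigma:P_l\to I$ be the associated homomorphism.

*Step 3: $(\sigma\circ\mathrm{sh})_*=(\sigma\circ\mathrm{in})_*$.* The homomorphism $\sigma\circ\mathrm{in}$ is defined by a frame over $(e_n)_{n\ge2}$. The homomorphism $\sigma\circ\mathrm{sh}$ is defined by the frame $(s_{n-1,i},t_{n-1,i})$ over $(e_{n-1})_{n\ge2}$.

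By (8), the idempotent $e_{n-1}$ has rank $1+p^2b_n$ in $M_{N_n}(\mathbb Z)$. Write it there as a sum of orthogonal diagonal idempotents
$$e_{n-1}=f_{n,0}+f_{n,1}+\dots+f_{n,p^2},$$
where $f_{n,0}$ has rank $1$ and each of the others has rank $b_n$. All of these commute with $J$. Therefore $\sigma\circ\mathrm{sh}$ is the orthogonal sum of the homomorphisms $\rho_0,\dots,\rho_{p^2}$, where $\rho_\alpha$ is defined by the frame $(s_{n-1,i}f_{n,\alpha},\ f_{n,\alpha}t_{n-1,i})$ over $(f_{n,\alpha})_{n\ge 2}$.

Diagonal idempotents of equal rank are equivalent in $M_{N_n}(\mathbb Z)$. So by 2.2, $\rho_0$ induces the same map as $\sigma\circ\mathrm{in}$, and $\rho_1,\dots,\rho_{p^2}$ all induce the same map as one another. By 1.2 iii),
$$(\sigma\circ\mathrm{sh})_*=(\sigma\circ\mathrm{in})_*+p^2(\rho_1)_*=(\sigma\circ\mathrm{in})_*.$$

*Step 4: conclusion.* Applying $\sigma_*$ to (7) now gives $(\sigma c)_*y_1=0$, where $\sigma c(a)=ae_1$. The unit of $A$ is a sum of $N_1$ orthogonal idempotents, each equivalent to $e_1$ in the centralizer of $J$. By 1.2 iii) and 2.2, the inclusion $J\to I$ therefore induces $N_1(\sigma c)_*$. Hence $x=0$. ∎

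**Corollary 4.1.** *The equivalence* (2) *holds for every ideal $I$ in every unital ring $A$.*

*Proof.* Put $B=\lim_n(A/I^n\otimes U)$. Each element of $B$ involves only countably many tensor factors of $U$. So each countable subset of $B$ commutes with one of the remaining factors, and $B$ is divisible away from $p$. The kernel of $B\to A/I\otimes U$ is a complete ideal. By 4.0,
$$K^{\inf}(B)/p\simeq K^{\inf}(A/I\otimes U)/p.$$

Under Morita equivalence, the unital inclusion $R\to M_qR$ induces multiplication by $q$, which is invertible modulo $p$. By (F), the map $A/I\to A/I\otimes U$ therefore induces an equivalence on $K^{\inf}/p$. ∎

## 5. The fiber as the K-theory of a ring

**Theorem 5.0.** *Let $\cdots\to A_2\to A_1$ be a tower of surjections of unital rings. Then there is a natural equivalence*
$$\operatorname*{holim}_nK(A_n)\simeq\Omega K\big(\lim_n\Sigma A_n\big).$$

*Proof.* Put
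$$\hat\Gamma=\lim\Gamma A_n,\qquad\mathcal K=\lim M_\infty A_n,\qquad\mathcal K_n=\ker(\mathcal K\to M_\infty A_n).$$
The rings $\mathcal K$ and $\mathcal K_n$ are ideals of $\hat\Gamma$. Since the transition maps are surjective,
$$\mathcal K/\mathcal K_n=M_\infty A_n,\qquad\hat\Gamma/\mathcal K=\lim\Sigma A_n.$$
By (L) there is a tower of fibration sequences
$$K(A_n)\to K(\hat\Gamma/\mathcal K_n)\to K(\hat\Gamma/\mathcal K).$$
It therefore suffices to show that $\operatorname{holim}K(\hat\Gamma/\mathcal K_n)=0$. Infinite repetition of matrices makes $\hat\Gamma$ an infinite sum ring, so $K(\hat\Gamma)=0$ ([Wa]). We are reduced to showing that, for each $r$, the tower
$$G_n=K_r(\hat\Gamma,\mathcal K_n),\qquad\iota:G_{n+1}\to G_n,$$
has vanishing $\lim$ and $\lim^1$.

Put $R_m=\prod_{n\ge m}M_\infty\hat\Gamma$ and $\mathfrak a_m=\prod_{n\ge m}M_\infty\mathcal K_n$. Both $R_m$ and $R_m/\mathfrak a_m=\prod_{n\ge m} M_\infty(\hat\Gamma/\mathcal K_n)$ have local units, and 1.1 gives
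$$K_r(R_m,\mathfrak a_m)=\prod_{n\ge m}G_n.$$

Fix a bijection $\mathbb N^3\cong\mathbb N$. Block diagonal sum then defines a homomorphism $\sigma:R_1\to\hat\Gamma$. It sends $\mathfrak a_m$ into $\mathcal K_m$. Indeed, over $A_j$ only the blocks with $m\le n<j$ can be nonzero, and each of these is a finite matrix. We obtain homomorphisms $\sigma_m:\prod_{n\ge m}G_n\to G_m$.

Two block embeddings which differ by a relabelling of indices induce isomorphic functors on categories of idempotent matrices, compatibly with passage to the quotient rings. So they induce the same map on relative $K$-groups. Applying this to the corner in the first factor of $R_m$, and to the inclusion and the shift $R_{m+1}\to R_m$, we get
$$\sigma_m(y_m,y_{m+1},\dots)=y_m+\iota\,\sigma_{m+1}(y_{m+1},y_{m+2},\dots),\tag{9}$$
$$\sigma_m(\iota y_{m+1},\iota y_{m+2},\dots)=\iota\,\sigma_{m+1}(y_{m+1},y_{m+2},\dots).\tag{10}$$

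Define endomorphisms $d$ and $S$ of $\prod G_n$ by
$$d(y)_n=y_n-\iota y_{n+1},\qquad S(y)_m=\sigma_m(y_m,y_{m+1},\dots).$$
Formula (9) says that $dS=1$. Subtracting (10) from (9) gives $Sd=1$. The kernel and cokernel of $d$ are $\lim G_n$ and $\lim^1G_n$, so both vanish. ∎

**Theorem 5.1.** *Let $A=T/J$, where $T$ is a free unital $\mathbb Q$-algebra. There is a natural map*
$$K^{\inf}_r(A)\to K_{r+1}\big(\lim_n\Sigma(T/J^n)\big),$$
*which is bijective for $r\ge2$ and injective for $r=1$.*

*Proof.* By (N) there is a fibration sequence
$$K^{\inf}(A)\to\operatorname*{holim}_nK(T/J^n)\to\operatorname*{holim}_nHN(T/J^n).$$
As in [C, 4.3], the pro-algebra $\{T/J^n\}$ is quasi-free, so its Hochschild pro-groups vanish in degrees $\ge2$. Hence $\operatorname{holim}HH(T/J^n)$ has no homotopy in degrees $\ge2$. The same is then true of its homotopy fixed points under $S^1$, which form the right-hand term of the sequence. The middle term is identified by 5.0. ∎

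If $T$ is taken to be the tensor algebra of the vector space $A$, the ring in 5.1 is functorial in $A$.

## 6. Reduction of the general case to one ring

**The connective fiber 6.0.** For a ring $I$ put
$$k^{\inf}(I)=\operatorname{hofiber}\big(K^{\inf}(I)\to\tau_{<0}K(\tilde I,I)\big).$$
Equivalently, $k^{\inf}(I)$ is the fiber of $\tau_{\ge0}K(\tilde I,I)\to TC(\tilde I,I)$.

Suppose $I$ is a complete ideal of $A$. Then $K_0(A)\to K_0(A/I)$ is onto, and negative $K$-theory satisfies excision. So $k^{\inf}(I)$ is the fiber of the map (0) formed with connective $K$-theory. The rigidity conjecture at $p$ is thus the assertion that $k^{\inf}(I)/p=0$ for all complete $I$.

Both $K^{\inf}$ and the negative $K$-groups invert the following maps, and hence so does $k^{\inf}$:

- corner inclusions into matrix rings;
- surjections with nilpotent kernel;
- inclusions of ideals with nilpotent quotient.

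Write $\mathfrak m_d$ for the augmentation ideal of the ring of noncommutative power series over $\mathbb Z$ in $d$ variables.

**Theorem 6.1.** *If $k^{\inf}(\mathfrak m_2)/p=0$, then $k^{\inf}(I)/p=0$ for every complete ideal $I$.*

*Proof.* We first show that $k^{\inf}(\mathfrak m_d)$ is a retract of $k^{\inf}(\mathfrak m_2)$ for every $d\ge1$. Call the variables $z_0,\dots,z_{d-1}$ and $x,y$ respectively. Let $\mathfrak t\subset M_d(\tilde{\mathfrak m}_d)$ be the ring of matrices which are strictly upper triangular modulo $\mathfrak m_d$, with rows and columns indexed by $0,\dots,d-1$. Define continuous homomorphisms $\alpha:\mathfrak m_d\to\mathfrak m_2$ and $\beta:\mathfrak m_2\to\mathfrak t$ by
$$\alpha(z_i)=x^iy,\qquad\beta(x)=\sum_{i=1}^{d-1}e_{i-1,i},\qquad\beta(y)=\sum_{i=0}^{d-1}z_ie_{i,0}.$$
The map $\beta$ is defined on power series because $\mathfrak t^d\subset M_d\mathfrak m_d$.

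We have $\beta\alpha(z_i)=\sum_{j\ge i}z_je_{j-i,0}$. So $\beta\alpha$ takes values in the subring $C\subset M_d\mathfrak m_d$ of matrices supported in column $0$. Moreover it is a section of the homomorphism $C\to\mathfrak m_d$, $a\mapsto a_{00}$. The kernel of that homomorphism has square zero. Hence $k^{\inf}$ inverts both $\beta\alpha:\mathfrak m_d\to C$ and the corner inclusion $\mathfrak m_d\to C$. It also inverts the composite $\mathfrak m_d\to M_d\mathfrak m_d\to\mathfrak t$, and therefore the inclusion $C\to\mathfrak t$. Thus $\beta\alpha:\mathfrak m_d\to\mathfrak t$ induces an equivalence, which gives the retraction.

For a set $X$, let $\mathsf TX$ be the ring of noncommutative integral power series without constant term which involve only finitely many elements of $X$. It is a filtered colimit of rings $\mathfrak m_d$. By the hypothesis, the retraction and (F), we have $k^{\inf}(\mathsf TX)/p=0$.

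Substitution makes $\mathsf T$ a monad on sets. A complete ideal $I$ is a $\mathsf T$-algebra, because every power series in finitely many of its elements converges. The bar construction $L_\bullet=\mathsf T^{\bullet+1}I$ is therefore a simplicial ring, and $L_\bullet\to I$ is a weak equivalence.

Each $L_n$ is a radical ring. So $K_0(\tilde L_n)=\mathbb Z$, and $GL_m(\tilde L_n)$ is the full preimage of $GL_m(\mathbb Z)$ in $M_m(\tilde L_n)$. The same holds for $I$. Consequently $GL(\tilde L_\bullet)\to GL(\tilde I)$ is a weak equivalence of simplicial groups, and the plus construction gives
$$|\tau_{\ge0}K(\tilde L_\bullet)|\simeq\tau_{\ge0}K(\tilde I).$$
By (F), $TC/p$ also commutes with this realization. Hence
$$k^{\inf}(I)/p\simeq|k^{\inf}(L_\bullet)/p|=0.\qquad∎$$

The ring $\mathbb Z\langle\!\langle x,y\rangle\!\rangle$ is neither infinite nor divisible, so Theorem A does not apply to it. Whether $k^{\inf}(\mathfrak m_2)/p$ vanishes remains open.
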